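\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\ph}{\varphi}
\newcommand{\OEE}{\mathcal O_{\mathcal E}}
\newcommand{\Enr}{\widehat{\mathcal E}_{nr}}
\newcommand{\Onr}{\mathcal O}
\newcommand{\Acris}{A_{cris}}
\newcommand{\Bcris}{B_{cris}}
\newcommand{\BdR}{B_{dR}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Wach}{\mathbf{\Gamma\Phi M}_S}
\newcommand{\Vc}{\mathbf V_{cris}}
\newcommand{\Vp}{\mathbf V_{cris,p}}
\newcommand{\Dp}{\mathbf D_{cris,p}}
\newcommand{\FF}{\mathrm F}
\DeclareMathOperator{\Fil}{Fil}
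\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}

\title{From Fontaine--Laffaille modules to Wach modules\\ by a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dorat's theorem that the tensor category generated by
Fontaine--Laffaille modules embeds in the category of Wach modules, compatibly
with the associated Galois representations. One limit of Frobenius operators
supplies both the action of $\Gamma$ and the crystalline comparison isomorphism.
Dorat's results on the crystalline torsor and on integral $G$-structures follow,
for Hodge--Tate weights in $[0,p-2]$.

\medskip\noindent
Mathematics Subject Classification: 11F80, 11F85, 11S20.\\
Keywords: crystalline representations, strongly divisible lattices, Wach modules.
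\end{abstract}

\section*{Introduction}

Let $p$ be an odd prime, $k$ a perfect field of characteristic $p$, $W=W(k)$ and
$K=W[1/p]$. We write $\Gamma_K$ for the absolute Galois group of $K$, $\chi$ for
the cyclotomic character, $H_K$ for its kernel and $\Gamma=\Gamma_K/H_K$. The
Hodge--Tate weight of $\chi$ is $1$.

A weakly admissible filtered $\ph$-module $D$ over $K$ determines a crystalline
representation $\Vp(D)=\Fil^0(D\otimes\Bcris)^{\ph=1}$. The integral form of this
construction is due to J.-M.~Fontaine and G.~Laffaille \cite{FL}. Let
$\MF_W^{-h}$ be the category of strongly divisible lattices $M$ with
$\Fil^{-h}M=M$ and $\Fil^1M=0$. For $h\le p-2$, the functor
\[
\Vc(M)=\Fil^0(M\otimes\Acris)^{\ph=1}=(M\otimes\Acris)\cap\Vp(M[1/p])
\]
matches these with the stable lattices in crystalline representations of
Hodge--Tate weights in $[0,h]$.

Tensor products leave this range, and L.~Dorat \cite{Do} showed how to control
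them by means of Wach modules over $S=W[[\pi]]$. Let $\MF_W\langle-h\rangle$ be
the category of strongly divisible lattices obtained from $\MF_W^{-h}$ by sums,
tensor products, subobjects and quotients. Let $\Wach^{-h}$ be the category of
duals of Wach modules of height at most $h$, and $\Wach^-$ the union of these
categories. Let $\mathbf N$ be L.~Berger's Wach module functor and
$\mathbf V_{\OEE}$ Fontaine's functor on \'etale $(\ph,\Gamma)$-modules. Our
purpose is to give a short proof of the main theorem of \cite{Do}.

\begin{main}[{\cite[Th\'eor\`eme 1]{Do}}]\label{T1}
Let $0\le h\le p-2$. There is an exact tensor functor
$\FF:\MF_W\langle-h\rangle\to\Wach^-$, with underlying module
$\FF(M)=M\otimes_WS$, such that the following hold for
$T(M)=\mathbf V_{\OEE}(\FF(M)\otimes_S\OEE)$.
\begin{enumerate}
\item[(a)] There is an isomorphism of tensor functors
$T(M)[1/p]\simeq\Vp(M[1/p])$.
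\item[(b)] For $M$ in $\MF_W^{-h}$, it maps $T(M)$ onto $\Vc(M)$.
\item[(c)] $\FF(M)=\mathbf N(T(M))$ for all $M$. In particular
$\FF\simeq\mathbf N\circ\Vc$ on $\MF_W^{-h}$.
\item[(d)] $\FF$ is fully faithful.
\item[(e)] $\FF$ restricts to an equivalence $\MF_W^{-h}\to\Wach^{-h}$.
\end{enumerate}
\end{main}

The idea is as follows. J.-P.~Wintenberger's splitting \cite{Wi} grades every
$M$. Rescaling the Frobenius by $(a/p)^i$ in degree $i$ gives operators $\ph_a$,
where $\ph_p$ is the crystalline Frobenius and $\ph_q$, for a suitable $q\in S$,
is to be the Frobenius of the Wach module. We form
\[
c_{b,a}=\lim_{n\to\infty}\ph_b^{\,n}\,\ph_a^{-n}.
\]
Each term commutes with morphisms and tensor products, so convergence needs to be
checked only in the Fontaine--Laffaille range. Then $c_{q,g(q)}$ gives the action
of $g\in\Gamma$, and $c_{p,q}$ is the isomorphism in (a). Assertions (b) and (c)
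come from valuation estimates, (d) from the functoriality of $c_{p,q}$, and (e)
from diagonalising one $h\times h$ matrix.

The proof in \cite{Do} starts from three results of N.~Wach \cite{Wa}: the
existence of the action of $\Gamma$, the strong divisibility of the reduction of
a Wach module of small height, and a comparison of Galois representations built
modulo $p^n$. That comparison is available only in small weights, so its
behaviour under tensor products, subobjects, morphisms and duals has to be
established step by step. This takes Fontaine's theory of modules of finite
height and Berger's isomorphism $\mathbf N(V)/\pi\simeq\Dp(V)$. We use none of
these results, because $c_{p,q}$ is defined on the whole tensor category from the
start. Our inputs are listed in Section~\ref{S1}. Apart from the basic theory of
the objects in the statement, the only one is Wintenberger's splitting, which
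\cite{Do} also takes as given.

Several ingredients are borrowed. The operator $\ph_q$ and the successive
approximation in Lemma~\ref{contraction} are Wach's, as is the idea of deducing
strong divisibility from the action of $\Gamma$. Dorat brought in Wintenberger's
splitting, and saw that the action of $\Gamma$ preserves subobjects because it is
a limit. The limit $c_{p,q}$ is a form of Dwork's trick, and similar infinite
products are used to construct particular Wach modules in \cite{BLZ} and
\cite[Appendix A]{BL}. In weights $[0,p-2]$, Wach's results have relative
versions, obtained by passing between crystalline and $A_{\inf}$-coefficients
\cite{Ts,Ab}, and prismatic versions \cite{IKY,TVX}. We know of no proof of
Theorem~\ref{T1} on the whole tensor category other than Dorat's.

The two applications made in \cite{Do} follow quickly, with the bound $(p-2)/2$
of its Th\'eor\`emes 2 and 3 replaced by $p-2$. Consider the fibre functors
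$w_V:V\mapsto V$ and $w_D:V\mapsto\Dp(V)=(V\otimes\Bcris)^{\Gamma_K}$. As in the
construction of \cite[\S5]{Do}, we take them on the Tannakian category generated
by the crystalline representations of small weights, here those in $[0,p-2]$.

\begin{main}\label{T2}
The torsor $\mathbf{Isom}^\otimes(w_V\otimes K,w_D)$ has a point $\mathsf f$ over
$\Enr$ which maps $\Vc(M)\otimes\mathcal O_{\Enr}$ onto
$M\otimes\mathcal O_{\Enr}$ for every $M$ in $\MF_W^{-(p-2)}$.
\end{main}

For such an $M$ put $U=\Vc(M)$, $V=U[1/p]$ and $D=M[1/p]$. Let $G\subset\GL_U$ be
a smooth closed subgroup scheme such that $\Gamma_K$ acts through $G(\Zp)$. By
Chevalley's theorem, $G_{\Qp}$ is the stabiliser of a subspace $V_G$ of a finite
sum of spaces $V^{\otimes m}\otimes V^{*\otimes n}$. Let $G_D\subset\GL_D$ be the
stabiliser of $\Dp(V_G)$.

\begin{main}\label{T3}
Suppose that $k$ is algebraically closed, as in \cite[\S6.2]{Do}, or that $k$ is
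finite and $G$ has connected special fibre. There is an isomorphism
$f:U\otimes W\to M$ such that $G_M=fG_Wf^{-1}$ has generic fibre $G_D$, and such
that $f(U'\otimes W)=M'$ for every $G$-stable lattice $U'=\Vc(M')$ of $V$.
\end{main}

\section{Recollections}\label{S1}

Unmarked tensor products are over $W$ for filtered modules and over $\Zp$ for
representations.

\subsection{$(\ph,\Gamma)$-modules and Wach modules}\label{S11}

We use the rings of \cite{Fo90}. Let $R=\varprojlim\mathcal O_{\overline K}/p$,
let $\varepsilon\in R$ be a compatible system of primitive $p^n$-th roots of
unity, and put $\pi=[\varepsilon]-1$ and $S=W[[\pi]]\subset W(R)$. Inside
$W(\Fr R)$ lie the $p$-adic completion $\OEE$ of $S[1/\pi]$ and its completed
maximal unramified extension $\Onr=\mathcal O_{\Enr}$. The ring
$A^+=\Onr\cap W(R)$ satisfies $(A^+)^{H_K}=S$.

Let $\Gamma_f$ be the torsion subgroup of $\Gamma$, and put
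\[
q=\sum_{a\in\mathbb F_p}(1+\pi)^{[a]},\qquad \pi_0=q-p,\qquad
S_0=S^{\Gamma_f}=W[[\pi_0]]=W[[q]].
\]
One has $\pi_0\in\pi^{p-1}S^\times$, $\ph(\pi)\in q\pi S^\times$, and
$g(\pi)\equiv\chi(g)\pi \bmod \pi^2$ for $g\in\Gamma$. Hence
\begin{equation}\label{eq:q}
\ph(\pi_0)\in q^{p-1}\pi_0S_0,\qquad g(q)=q(1+\lambda_g\pi_0),\qquad
1+p\lambda_g(0)=\chi(g)^{p-1},
\end{equation}
with $\lambda_g\in S_0$. The last equality compares leading terms in
$g(\pi_0)=\pi_0(1+q\lambda_g)$.

If $\mathcal N$ is a finite free \'etale $(\ph,\Gamma)$-module over $\OEE$, the
representation $T=\mathbf V_{\OEE}(\mathcal N)=
(\mathcal N\otimes_{\OEE}\Onr)^{\ph=1}$ satisfies
$T\otimes\Onr=\mathcal N\otimes_{\OEE}\Onr$, and $\mathbf V_{\OEE}$ is a tensor
functor \cite{Fo90}.

A \emph{Wach module of type $[r,s]$} is a finite free $S$-module $N$ with a
semilinear map $\ph:N\to N[1/q]$ such that
$q^sN\subset S\cdot\ph(N)\subset q^rN$, and with a continuous semilinear action
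of $\Gamma$ which commutes with $\ph$ and is trivial on $N/\pi N$. The objects of
$\Wach^{-h}$ are those of type $[-h,0]$.

Let $T$ be a lattice in a crystalline representation with Hodge--Tate weights
$\le-r$, and put $\mathbf D^+(T)=(T\otimes A^+)^{H_K}$. By definition,
$\mathbf N(T)$ is the unique $\Gamma$-stable free $S$-module $N$ of the same rank
as $T$, with $\Gamma$ acting trivially on $N/\pi N$, such that
\begin{equation}\label{eq:berger}
\pi^m\mathbf D^+(T)\subset N\subset\pi^r\mathbf D^+(T)\quad\text{for some }m.
\end{equation}
See \cite[Proposition II.1.1]{Be} for $r=0$. The general case is the twist
$\mathbf N(T)=\pi^r\mathbf N(T(r))(-r)$.

\subsection{Crystalline periods}\label{S12}

We need the following standard properties of
$W(R)\subset\Acris\subset\Bcris\subset\BdR$ \cite{Fo94}.
\begin{itemize}
\item The element $\xi=\ph^{-1}(q)$ generates the kernel of Fontaine's map
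$\theta$ on $W(R)$. Both $\xi$ and $\pi$ are uniformisers of $\BdR^+$, and $\pi$
is invertible in $\Bcris$.
\item $\Acris$ is $p$-adically complete, and its ideal $\Acris\cap\xi\BdR^+$ has
divided powers. The kernel of $R\to\Acris/p$ is $\xi^pR=qR$.
\item $\Bcris^{\Gamma_K}=K$ and $\Bcris^{\ph=1}\cap\BdR^+=\Qp$.
\end{itemize}
In particular $z=\pi_0/p$ lies in $\Acris\cap\xi^{p-1}\BdR^+$, and
$z^p\in p\Acris$. Thus $q/p=1+z$ is a unit of $\Acris$.

\subsection{Filtered modules}\label{S13}

A lattice $M$ in a filtered $\ph$-module $D$ over $K$ is \emph{strongly
divisible} if $\sum_ip^{-i}\ph(\Fil^iM)=M$, where $\Fil^iM=M\cap\Fil^iD$. The $D$
which contain such a lattice are the weakly admissible ones. They form a
Tannakian category \cite{La,FL}, and from now on $D$ denotes one of its objects.

\begin{theorem}[Wintenberger \cite{Wi}]\label{splitting}
Strongly divisible lattices carry gradings $M=\bigoplus_iM_i$, with
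$\Fil^iM=\bigoplus_{j\ge i}M_j$, which are respected by all morphisms and are
compatible with tensor products.
\end{theorem}

Any morphism $M[1/p]\to M'[1/p]$ has a $p$-power multiple which maps $M$ into
$M'$. So the grading $D=\bigoplus D_i$ is independent of $M$ and functorial in
$D$. In a \emph{graded basis} $e_1,\dots,e_d$ of $M$, with $e_j\in M_{i_j}$,
strong divisibility says that $\ph$ has matrix $A\diag(p^{i_j})$ with
$A\in\GL_d(W)$. We keep this notation throughout, and put $Q=\diag(q^{i_j})$.

Call $D$ \emph{short} if all the $i_j$ lie in some interval $[r,r+p-2]$. Let
$\MF_K^\otimes$ be the category of subquotients of finite sums of tensor products
of short objects. It is stable under duals, since the dual of a short object is
short. Let $\MF_W^\otimes$ be the category of strongly divisible lattices in its
objects. This contains $\MF_W\langle-h\rangle$ for $h\le p-2$, and we shall work
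on all of it.

A property holds on $\MF_K^\otimes$ if it holds for short objects and passes to
sums, tensor products and subquotients. We call this \emph{d\'evissage}, and
apply it only to conditions on the matrix entries of an endomorphism which is
functorial in $D$ and compatible with tensor products. On a sum or a tensor
product, the matrix of such an endomorphism is a block sum or a Kronecker
product. On a subquotient, it is a diagonal block of the original matrix, written
in a suitable graded basis of $D$.

\section{Construction of the functor}\label{S2}

\subsection{The limit}

Let $(B,\eta,B')$ be either $(S_0,\pi_0,\OEE)$ or $(\Acris,z,\Bcris)$. In both
cases $B$ is a domain, complete for the $\ph$-stable ideal $J=(p,q)$, the element
$\eta$ is topologically nilpotent, and $q$ is invertible in $B'\supset B$. By
\eqref{eq:q},
\[
\ph(\eta)\in q^{p-1}\eta B,
\]
and the set $\Sigma=q(1+\eta B)$ is stable under $\Gamma_K$. \emph{When
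$B=\Acris$, it contains $p$.}

\begin{lemma}\label{contraction}
Let $C\in\GL_d(B')$ be such that $q^{-r}C$ and $q^{r+p-2}C^{-1}$ have entries in
$B$ for some $r$, and let $Y\in1+\eta\Mat_d(B)$. The map
$X\mapsto YC\ph(X)C^{-1}$ preserves $1+\eta\Mat_d(B)$ and has a unique fixed
point there. This point is the limit of the iterates of $1$, and depends
continuously on $(Y-1)/\eta$.
\end{lemma}

\begin{proof}
In the coordinate $Z=(X-1)/\eta$, the map is
\[
Z\longmapsto\frac{Y-1}{\eta}+\frac{\ph(\eta)}{\eta}\,YC\ph(Z)C^{-1}.
\]
The second term is additive in $Z$ and sends $J^n\Mat_d(B)$ into
$qJ^n\Mat_d(B)$. So the map is a contraction, uniformly in $Y$.
\end{proof}

For $a\in\Sigma$, define a semilinear operator on $D\otimes B'$ by
\[
\ph_a(x\otimes\beta)=p^{-i}\ph(x)\otimes a^i\ph(\beta)\qquad(x\in D_i).
\]
In a graded basis of a strongly divisible lattice $M$, its matrix is
$C_a=A\diag(a^{i_j})\in\GL_d(B')$. Hence for $a,b\in\Sigma$ there is a unique
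linear automorphism $c_n$ of $D\otimes B'$ with $c_n\ph_a^n=\ph_b^n$, and it
preserves $M\otimes B'$. We have $c_0=1$ and $c_{n+1}\ph_a=\ph_bc_n$. An element
$g\in\Gamma_K$ acts on $D\otimes B'$ through the second factor, and
$g\ph_ag^{-1}=\ph_{g(a)}$.

We say that a sequence \emph{converges in $\End(D)\otimes B$} if, after
multiplication by one fixed power of $p$, its matrix entries lie in $B$ and
converge $J$-adically. This does not depend on the basis of $D$.

\begin{proposition}\label{limit}
For $D$ in $\MF_K^\otimes$ and $a,b\in\Sigma$, the sequence $c_n$ converges in
$\End(D)\otimes B$. Its limit $c_{b,a}$ is functorial in $D$, is compatible with
tensor products, and satisfies
\begin{equation}\label{eq:rules}
c_{b,a}\ph_a=\ph_bc_{b,a},\qquad c_{a,a}=1,\qquad
c_{b',b}\,c_{b,a}=c_{b',a},\qquad g\,c_{b,a}\,g^{-1}=c_{g(b),g(a)}.
\end{equation}
If $D$ is short, or if $B=S_0$, then $c_{b,a}\in1+\End(M)\otimes\eta B$ for every
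strongly divisible lattice $M\subset D$.
\end{proposition}

\begin{proof}
For short $D$, convergence and the last assertion follow from
Lemma~\ref{contraction}, applied to $C=C_a$ and
$Y=C_bC_a^{-1}=A\diag((b/a)^{i_j})A^{-1}$.

By Theorem~\ref{splitting}, the $\ph_a$ are functorial and compatible with tensor
products. So are the $c_n$, and convergence for all $D$ follows by d\'evissage.
The first identity in \eqref{eq:rules} is the limit of
$c_{n+1}\ph_a=\ph_bc_n$. The other three hold for each $n$.

Finally let $B=S_0$. In a basis of $M$, the entries of $c_n$ lie in
$S_0[1/p]\cap\OEE=S_0$. So do those of $c_{b,a}$, because the ideals $p^mS_0$ are
closed. Its value at $\pi_0=0$ is the identity, by d\'evissage.
\end{proof}

The inclusion $S_0\subset\Acris$ is continuous for the $J$-adic topologies, so
the two meanings of $c_{b,a}$ agree when $a,b\in q(1+\pi_0S_0)$.

\subsection{The functor $\FF$}

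\begin{definition}
For $M$ in $\MF_W^\otimes$, let $\FF(M)=M\otimes S$, with Frobenius $\ph_q$ and
with $g\in\Gamma$ acting by $\tilde g=c_{q,g(q)}\circ g$. For a morphism $u$, let
$\FF(u)=u\otimes1$.
\end{definition}

By Proposition~\ref{limit}, $\tilde g$ preserves $\FF(M)$ and is trivial modulo
$\pi$. By \eqref{eq:rules},
\[
\tilde g_1\tilde g_2=c_{q,g_1(q)}\,c_{g_1(q),g_1g_2(q)}\,g_1g_2
=\widetilde{g_1g_2},\qquad
\tilde g\,\ph_q=c_{q,g(q)}\,\ph_{g(q)}\,g=\ph_q\,\tilde g .
\]
Each coefficient of the power series $c_{g(q),q}=c_{q,g(q)}^{-1}$ is continuous
in $g$, by Lemma~\ref{contraction} and d\'evissage, so the action is continuous.
The matrix of $\ph_q$ is $AQ$. Thus $\FF(M)$ is a Wach module, of type $[r,s]$ if
all the $i_j$ lie in $[r,s]$. Proposition~\ref{limit} shows that $\FF$ is a
tensor functor, and it is exact because $S$ is flat over $W$.

\section{The functor, periods and Wach modules}\label{S3}

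Fix $M$ in $\MF_W^\otimes$ with all $i_j$ in $[r,s]$. Put $D=M[1/p]$ and
$T=T(M)=(M\otimes\Onr)^{\ph_q=1}$, on which $g\in\Gamma_K$ acts by $\tilde g$.
Let $\Omega\in\GL_d(\Onr)$ be the matrix whose columns express a basis of $T$ in
a graded basis of $M$. Then
\begin{equation}\label{eq:omega}
\Omega=AQ\,\ph(\Omega).
\end{equation}
Normalise the valuation of $\Fr R$ by $v(q\bmod p)=1$. For $x\in W(\Fr R)^d$, let
$v(x)$ be the least valuation of a coordinate of $x\bmod p$.

\subsection{Integrality of the periods}

\begin{lemma}\label{periods}
The matrices $\pi^s\Omega$ and $\pi^{-r}\Omega^{-1}$ have entries in $A^+$.
Equivalently,
\[
\pi^s\,T\otimes A^+\subset M\otimes A^+\subset\pi^r\,T\otimes A^+ .
\]
\end{lemma}

\begin{proof}
Let $x$ be a column of $\pi^s\Omega$ or a transposed row of
$\pi^{-r}\Omega^{-1}$. Since $\ph(\pi)\in q\pi S^\times$, equation
\eqref{eq:omega} gives $\ph(x)=Ex$ with $E\in\Mat_d(S)$. Suppose that
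$x=y+p^nx'$ with $y\in W(R)^d$ and $x'\in W(\Fr R)^d$, as is the case for $n=0$.
Then $\ph(x')-Ex'=p^{-n}(Ey-\ph(y))$ has coordinates in
$W(\Fr R)\cap W(R)[1/p]=W(R)$. So $p\,v(x')\ge\min(v(x'),0)$, which forces
$v(x')\ge0$. We may therefore replace $n$ by $n+1$. In the limit $x\in W(R)^d$.
\end{proof}

\subsection{The comparison isomorphism}

Put $P=c_{p,q}$, an automorphism of $D\otimes\Bcris$, and
\[
\Lambda(D)=\Fil^0(D\otimes\BdR)=\bigoplus_iD_i\otimes\xi^{-i}\BdR^+ .
\]
By Lemma~\ref{periods}, $\Omega$ lies in
$\GL_d(W(R)[1/\pi])\subset\GL_d(\Bcris)$. It identifies $T\otimes\Bcris$ with
$D\otimes\Bcris$, in such a way that $1\otimes\ph$ becomes $\ph_q$ and the
diagonal action of $g$ becomes $\tilde g$.

\begin{proposition}\label{comparison}
The isomorphism $P:T\otimes\Bcris\to D\otimes\Bcris$ respects the usual Frobenius
and Galois action on each side, and maps $T\otimes\BdR^+$ onto $\Lambda(D)$.
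Consequently $T[1/p]$ is crystalline with filtered module $D$, and
$P(T[1/p])=\Vp(D)$.
\end{proposition}

\begin{proof}
The usual Frobenius of $D\otimes\Bcris$ is $\ph_p$, and $g(p)=p$. So
\eqref{eq:rules} gives
\[
P\ph_q=\ph_pP,\qquad P\tilde g=c_{p,g(q)}\,g=gP .
\]
Next, \eqref{eq:omega} can be written
$\Omega=\diag(\xi^{-i_j})\,\ph^{-1}(A^{-1}\Omega)$. The second factor is
invertible over $W(R)[1/\ph^{-1}(\pi)]$. This ring is contained in $\BdR^+$,
since $\ph^{-1}(\pi)\in(\pi/\xi)W(R)^\times$. Hence
$T\otimes\BdR^+=\Lambda(D)$, and we must see that $P^{\pm1}$ preserves
$\Lambda(D)$. This means that its $(j,l)$ entry lies in $\xi^{i_l-i_j}\BdR^+$.
For short $D$ it holds because $P^{\pm1}\equiv1\bmod z$ and
$z\in\xi^{p-1}\BdR^+$. The general case follows by d\'evissage.

The last assertion follows from $\Bcris^{\Gamma_K}=K$ and
$\Bcris^{\ph=1}\cap\BdR^+=\Qp$.
\end{proof}

As $P$ is functorial and compatible with tensor products, this proves
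Theorem~\ref{T1}(a). The next statement is (b).

\begin{proposition}\label{integral}
If $M$ is in $\MF_W^{-h}$ with $h\le p-2$, then $P(T)=\Vc(M)$.
\end{proposition}

\begin{proof}
Here $P$ is an automorphism of $M\otimes\Acris$, so
$P^{-1}\Vc(M)=T[1/p]\cap(M\otimes\Acris)$. Lemma~\ref{periods} with $s=0$ gives
$T\subset M\otimes W(R)$. It remains to see that an element $x\in T\setminus pT$
is not divisible by $p$ in $M\otimes\Acris$. Its valuation $v(x)$ is finite, and
$x=AQ\ph(x)$ gives $v(x)\ge p\,v(x)-h$. Thus $v(x)\le h/(p-1)<1$. The kernel of
$R\to\Acris/p$ is $qR$, so $x$ is nonzero in $M\otimes\Acris/p$.
\end{proof}

\subsection{Wach modules}

Return to an arbitrary $M$ in $\MF_W^\otimes$. By Proposition~\ref{comparison},
$T[1/p]$ is crystalline with Hodge--Tate weights $\le-r$. Taking
$H_K$-invariants in Lemma~\ref{periods} gives
\[
\pi^s\mathbf D^+(T)\subset\FF(M)\subset\pi^r\mathbf D^+(T).
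\]
This is condition \eqref{eq:berger}. Hence $\FF(M)=\mathbf N(T)$, which is
Theorem~\ref{T1}(c).

\section{End of the proof of Theorem \ref{T1}}\label{S4}

\subsection{Full faithfulness}

Faithfulness is clear. Let $u:\FF(M)\to\FF(M')$ be a morphism, and use primes for
the objects attached to $M'$. Then $u$ maps $T$ into $T'$. By
Proposition~\ref{comparison}, the map $u_0=P'uP^{-1}$ from $D\otimes\Bcris$ to
$D'\otimes\Bcris$ commutes with $\ph$ and $\Gamma_K$ and sends $\Lambda(D)$ into
$\Lambda(D')$. It therefore comes from a map $D\to D'$, which is a morphism of
filtered $\ph$-modules because $\Fil^iD=D\cap\xi^i\Lambda(D)$. By functoriality
of $P$, we get $u=P'^{-1}u_0P=u_0$. Finally
$u_0(M)\subset D'\cap(M'\otimes S)=M'$. This proves (d).

\subsection{Essential surjectivity}

Let $N$ be in $\Wach^{-h}$, with $h\le p-2$. Averaging a basis over $\Gamma_f$
does not change it modulo $\pi$, so $N$ has a $\Gamma_f$-invariant basis. Let $M$
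be its $W$-span, and put
\[
N_0=M\otimes S_0=N^{\Gamma_f},\qquad N_1=\ph(M)\otimes S_0\subset N_0[1/q].
\]
The matrix of $\ph$ in this basis is $\Gamma_f$-invariant, so
$q^hN_1\subset N_0\subset N_1$. The group $\Gamma$ acts trivially on
$N_0/\pi_0N_0=N/\pi N$. Define
\[
\Fil^iM=\{m\in M:\ \ph(m)\in q^iN_0\}.
\]
Then $\Fil^{-h}M=M$, and $\Fil^1M=0$ because $\ph(M)\cap qN_1=0$. Each $\Fil^iM$
is a direct summand of $M$, because $N_0[1/q]/q^iN_0$ has no $p$-torsion.

\begin{lemma}\label{divisible}
$N_0=\sum_{i=0}^hS_0\,q^i\ph(\Fil^{-i}M)$.
\end{lemma}

\begin{proof}
Take $\gamma\in\Gamma$ with $\chi(\gamma)=1+p$. The $W$-linear operator
$\tau=(\gamma-1)/\pi_0$ preserves $S_0$ and $N_0$, and satisfies
$\tau(\beta x)=\tau(\beta)x+\gamma(\beta)\tau(x)$. By \eqref{eq:q} we have
$\lambda_\gamma\equiv-1$ modulo the maximal ideal $J$ of $S_0$, and so
\[
\tau(q^i)=q^i\,\frac{(1+\lambda_\gamma\pi_0)^i-1}{\pi_0}\in q^i(-i+J).
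\]
Thus $\tau$ acts on $S_0/q^h$. Its matrix in the $W$-basis $1,q,\dots,q^{h-1}$ is
triangular, with diagonal entries distinct modulo $p$. It therefore has an
eigenbasis represented by elements $s_i\in q^i(1+qS_0)$, for $0\le i<h$, and the
corresponding projectors lie in $W[\tau]$.

For $m\in M$ we have
$\tau(\ph(m))=\pi_0^{-1}\ph(\pi_0)\,\ph(\tau m)\in q^{p-1}N_1$. So $\tau$ acts as
$1\otimes\tau$ on $N_1/q^hN_1=\ph(M)\otimes S_0/q^h$. The submodule $N_0/q^hN_1$
is stable under the projectors, and is therefore spanned by those elements
$s_i\ph(m)$ which lie in $N_0$. Since $s_i/q^i$ is a unit of $S_0$, these are the
ones with $m\in\Fil^{-i}M$. The term $i=h$ of the sum is $q^hN_1$.
\end{proof}

Let $(e_j)$ be any basis of $M$ adapted to the filtration, with $e_j$ of degree
$i_j$. By the lemma, the $q^{-i_j}\ph(e_j)$ generate $N_0$. So $\ph$ has matrix
$\widetilde AQ$ with $\widetilde A\in\GL_d(S_0)$. Reducing $\ph$ modulo $\pi_0$
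gives a Frobenius on $M[1/p]$ with matrix $A\diag(p^{i_j})$, where
$A=\widetilde A\bmod\pi_0$. This makes $M$ an object of $\MF_W^{-h}$, and we may
now take $(e_j)$ to be a graded basis.

Apply Lemma~\ref{contraction} over $S_0$ to $C=AQ$ and $Y=\widetilde AA^{-1}$. It
gives a unique $S_0$-linear isomorphism $X:M\otimes S_0\to N_0$ which is the
identity modulo $\pi_0$ and satisfies $X\ph_q=\ph X$. If $g_N$ denotes the action
of $g\in\Gamma$ on $N$, then $g_NX\tilde g^{-1}$ has the same properties, so it
equals $X$. Hence $X$ extends to an isomorphism $\FF(M)\simeq N$. This proves (e)
and completes the proof of Theorem~\ref{T1}. \qed

\begin{remark}
Wach modules are free, and accordingly Theorem~\ref{T1} concerns free modules.
The rule $\FF(M/L)=\FF(M)/\FF(L)$ extends $\FF$ to an exact faithful tensor
functor on quotients with torsion. Indeed, for a morphism $u:M/L\to M'/L'$, the
fibre product of $M$ and $M'$ over $M'/L'$ is a subobject of $M\oplus M'$ which
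surjects onto $M$, so $u\otimes1$ commutes with $\Gamma$. This extension is also
considered in \cite[\S2]{Do}, but it is not full when $h\ge1$. The inclusion
\[
\mathbf N(\Zp)/p=k[[\pi]]\subset\pi^{1-p}k[[\pi]]=\mathbf N(\Zp(p-1))/p
\]
vanishes modulo $\pi$, and so is not of the form $u\otimes1$.
\end{remark}

\section{The point of the torsor}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $V$ be in the Tannakian category under consideration. Then $D=\Dp(V)$ is in
$\MF_K^\otimes$ and $V=\Vp(D)$. For a strongly divisible lattice $M\subset D$,
the space $T(M)[1/p]=(D\otimes\Enr)^{\ph_q=1}$ depends only on $D$. Define
\[
\mathsf f_V:\ V\otimes\Enr\xrightarrow{\ P^{-1}\otimes1\ }
T(M)\otimes\Enr=D\otimes\Enr .
\]
By Propositions~\ref{limit} and~\ref{comparison}, this is an isomorphism of
tensor functors. If $M$ is in $\MF_W^{-(p-2)}$, Proposition~\ref{integral} shows
that it maps $\Vc(M)\otimes\Onr$ onto $T(M)\otimes\Onr=M\otimes\Onr$.
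\end{proof}

\section{Position of the lattices}

We follow the torsor argument of \cite[\S6]{Do}, using a schematic closure in
place of integral equations for $G$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $I_K\subset\mathbf{Isom}(V\otimes K,D)$ be the closed subscheme of
isomorphisms which carry $V_G\otimes K$ onto $\Dp(V_G)$. Let $I$ be its schematic
closure in $\mathbf{Isom}(U\otimes W,M)$. By Theorem~\ref{T2}, $\mathsf f_V$ is
an $\Onr$-point of the latter scheme, and generically it lies in $I_K$. So
$I_{\Onr}$ and $\mathsf f_V\circ G_{\Onr}$ are $\Onr$-flat closed subschemes with
the same generic fibre, and hence are equal. As $W\to\Onr$ is faithfully flat,
$I$ is a $G_W$-torsor, and in particular is smooth.

It has a $k$-point, by the Nullstellensatz if $k$ is algebraically closed and by
Lang's theorem in the other case. By Hensel's lemma this lifts to some
$f\in I(W)$. The generic fibre of $fG_Wf^{-1}$ is the stabiliser of $\Dp(V_G)$,
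which is $G_D$.

Finally, write $f=\mathsf f_V\circ g$ with $g\in G(\Onr)$. If $U'=\Vc(M')$ is
stable under $G$, then
$f(U'\otimes\Onr)=\mathsf f_V(U'\otimes\Onr)=M'\otimes\Onr$. Intersecting with
$D$ gives $f(U'\otimes W)=M'$.
\end{proof}

\end{document}
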